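\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\mea}{\mathrm{m}}
\newcommand{\mh}{\mathrm{mh}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\title[Measure homology of arbitrary CW-pairs]{Measure homology and bounded cohomology\\ of arbitrary CW-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frigerio and Pagliantini proved that relative singular homology and relative measure homology are isometrically isomorphic for CW-pairs subject to restrictions on all their homotopy groups. They conjectured that the same holds for every CW-pair. We prove this conjecture. The same construction shows that the continuous bounded cohomology of every CW-pair is isometrically isomorphic to its bounded cohomology.

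We also remove the hypothesis on higher homotopy groups from the isometric relative mapping theorem in bounded cohomology. We deduce that the two homological seminorms agree for many pairs which are not of CW homotopy type. On the other hand, in every degree $n\geq 2$ we exhibit a compact metric space with a class of positive $L^1$-seminorm that vanishes in measure homology.
\end{abstract}
\maketitle

\section{Introduction}
In Thurston's measure homology \cite{Thurston}, finite combinations of singular simplices are replaced by measures on the space of simplices. This makes room for averaging constructions such as smearing. These constructions give information on the simplicial volume as soon as the larger complex is known to compute the same homology with the same seminorm. The first requirement was established for CW-pairs by Hansen \cite{Hansen} and Zastrow \cite{Zastrow}. The second was established for connected CW-complexes by L\"oh \cite{Loh} (for manifolds see also Bowen's preprint \cite{Bowen}). Frigerio and Pagliantini \cite{FP} extended L\"oh's theorem to a class of CW-pairs, and conjectured that it holds for all of them.

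This paper proves their conjecture. The proofs in \cite{Loh}, and in \cite{FP} for CW-pairs, pass through the bounded cohomology of fundamental groups. We work instead on the space of simplices, by means of a simplicial approximation that depends on a random parameter. We then return to fundamental groups in order to study what happens outside the category of CW-complexes.

\subsection{Relative singular homology and relative measure homology}
All coefficients are real. For a space $X$, let $S_n(X)$ be the space of singular simplices $\Delta_n\to X$ with the compact-open topology, and let $\partial_i\colon S_n(X)\to S_{n-1}(X)$ be the face maps. We denote by $C_n(X)$ the module of singular chains, with its $L^1$-norm $\|\cdot\|_1$.

A signed Borel measure on $S_n(X)$ is \emph{determined} on a set $D$ if it vanishes on all Borel sets disjoint from $D$. Let $\calC_n(X)$ be the space of signed Borel measures that have finite total variation $\|\cdot\|_\mea$ and are determined on a compact set. These spaces form a complex with differential $\partial=\sum(-1)^i(\partial_i)_*$. If $W\subseteq X$, then $\calC_n(W)$ is identified with the space of those measures that are determined on a compact subset of $S_n(W)$ (see \cite{Zastrow}).

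The homology of $C_*(X,W)=C_*(X)/C_*(W)$ is denoted by $H_*(X,W)$, and that of $\calC_*(X,W)=\calC_*(X)/\calC_*(W)$ by $\calH_*(X,W)$. They carry seminorms $\|\cdot\|_1$ and $\|\cdot\|_\mh$, given by the infimum of the norms of the chains of $X$ representing a class. Sending each simplex to its Dirac measure defines a norm non-increasing chain map
$$\iota_*\colon C_*(X,W)\longrightarrow\calC_*(X,W).$$

In \cite{FP} a CW-pair $(X,W)$ is called \emph{good} if $X$ is countable, $X$ and $W$ are connected, and $\pi_j(W)\to\pi_j(X)$ is injective for $j=1$ and bijective for $j\geq2$. The main theorem of that paper \cite[Theorem 1.3]{FP} says that $H_n(\iota_*)$ is an isometry for good pairs. In Section~\ref{measure:sec} we prove the following:

\begin{teo}\label{main:teo}
Let $(X,W)$ be any CW-pair. Then
$$H_n(\iota_*)\colon H_n(X,W)\longrightarrow\calH_n(X,W)$$
is an isometric isomorphism for every $n\in\N$. The same holds whenever $W$ is a subspace of a Hausdorff space $X$, and each of $X$ and $W$ has the homotopy type of a CW-complex.
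\end{teo}

Thus measure homology computes the simplicial volume of every compact oriented manifold, with no condition on the boundary. In the second part of the statement $W$ need not be closed.

\subsection{(Continuous) relative bounded cohomology}
We regard $C^n(X,W)$ as the space of functions $S_n(X)\to\R$ vanishing on $S_n(W)$. The bounded, the continuous, and the continuous bounded functions form subcomplexes $C^*_b(X,W)$, $C^*_c(X,W)$ and $C^*_{cb}(X,W)$. The supremum norm induces seminorms $\|\cdot\|_\infty$, possibly infinite, on the corresponding cohomology modules. Consider the inclusions
$$\rho_b^*\colon C^*_{cb}(X,W)\hookrightarrow C^*_b(X,W),\qquad \rho^*\colon C^*_{c}(X,W)\hookrightarrow C^*(X,W).$$
For good pairs, $H^n(\rho_b^*)$ has an isometric right inverse, and $H^n(\rho^*)$ is an isometric isomorphism if the pair is also locally finite \cite[Theorems 1.7 and 1.9]{FP}. The injectivity of $H^n(\rho_b^*)$ is left open in \cite[Remark 4.9]{FP}. For $W=\emptyset$ it is proved in \cite[Theorem 1.4]{Frigerio} when $X$ is aspherical. In Section~\ref{cont:sec} we settle the general case.

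\begin{teo}\label{cont:teo}
Let $(X,W)$ be any CW-pair. Then the maps
$$H^n(\rho_b^*)\colon H^n_{cb}(X,W)\to H^n_b(X,W),\qquad H^n(\rho^*)\colon H^n_{c}(X,W)\to H^n(X,W)$$
are isometric isomorphisms for every $n\in\N$.
\end{teo}

\subsection{Pairs of spaces and pairs of groupoids}
Let $\Pi X$ be the fundamental groupoid of $X$, and let $\Pi_XW$ be the image of $\Pi W$ in $\Pi X$. Recording the homotopy classes of the edges of a simplex gives a cochain map
$$q^*\colon C_b^*(\Pi X,\Pi_XW)\longrightarrow C^*_b(X,W)$$
(see Subsection~\ref{nerve:sub} for the definitions). We say that $(X,W)$ has \emph{amenable kernels} if the kernel of $\pi_1(W,w)\to\pi_1(X,w)$ is amenable for every $w\in W$.

The bounded cohomology of a good pair is isometric to that of its pair of fundamental groups \cite[Theorem 1.8]{FP}. Blank \cite[Theorem 1]{Blank} and Capovilla \cite[Theorem 5]{Cap} extended this result to disconnected CW-pairs, keeping the hypotheses on the maps $\pi_j(W)\to\pi_j(X)$. For CW-pairs with amenable kernels, Capovilla obtained a bi-Lipschitz isomorphism, formulated in terms of multicomplexes \cite[Theorem 7]{Cap}. We show in Section~\ref{mapping:sec} that higher homotopy groups have no effect on the seminorm of such pairs.

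\begin{teo}\label{mapping:teo}
Let $(X,W)$ be any pair of topological spaces with amenable kernels. Then
$$H^n(q^*)\colon H_b^n(\Pi X,\Pi_XW)\longrightarrow H_b^n(X,W)$$
is an isometric isomorphism for every $n\in\N$. In particular, if $X$ and $W$ are path connected and $W$ is $\pi_1$-injective, then $H_b^n(X,W)$ is isometrically isomorphic to $H^n_b(\pi_1(X),\pi_1(W))$.
\end{teo}

\subsection{Beyond CW-complexes}
For general spaces $H_n(\iota_*)$ need not be surjective \cite[Section 6]{Zastrow}, but one may still ask whether it preserves seminorms. The following result is proved in Section~\ref{wild:sec}.

\begin{teo}\label{wild:teo}
Let $n\in\N$, and suppose that $(X,W)$ satisfies one of these conditions:
\begin{enumerate}
\item $X$ is Hausdorff and semilocally simply connected, $X$ and $W$ are locally path connected, and $(X,W)$ has amenable kernels;
\item $X$ and $W$ are Polish with countably many path components, the fundamental groups of $X$ are countable, and $(X,W)$ has amenable kernels;
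\item $X$ and $W$ are Polish, and $\pi_j(X)$, $\pi_j(W)$ are countable for $0\leq j\leq n$ and all basepoints.
\end{enumerate}
Then $\|H_n(\iota_*)(\alpha)\|_\mh=\|\alpha\|_1$ for every $\alpha\in H_n(X,W)$.
\end{teo}

The closest earlier result is due to Kuessner, Przewocki and Zastrow \cite[Theorem 1.1]{KPZ}. They consider second countable $T_1$-spaces with countable fundamental group and a contractible generalized universal covering, and prove that the kernel of $H_n(\iota_*)$ consists of classes of seminorm zero. For Polish spaces, case (2) dispenses with the covering and allows a subspace.

Some hypothesis is needed. In degree zero, Przewocki and Zastrow \cite{PZ} used non-measurable sets to show that $H_0(\iota_*)$ may have a kernel. A further example of non-injectivity, due to Zastrow, is announced in \cite{KPZ}. In Section~\ref{example:sec} we show that the whole simplicial volume of a manifold may be lost inside a compact metric space.

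\begin{teo}\label{example:teo}
Let $M$ be a closed connected oriented hyperbolic $n$-manifold, $n\geq2$, with simplicial volume $\|M\|>0$. Then $M$ embeds in a compact, metrizable, path connected and semilocally simply connected space $X$, in such a way that the image $\alpha\in H_n(X)$ of its fundamental class satisfies
$$\|\alpha\|_1=\|M\|,\qquad H_n(\iota_*)(\alpha)=0.$$
\end{teo}

So local path connectedness cannot be dropped from case (1) of Theorem~\ref{wild:teo}, nor countability from cases (2) and (3). We do not know whether amenability of the kernels is needed in (1) and (2).

\section{A random simplicial approximation}\label{approx:sec}
Maps of pairs induce norm non-increasing maps on all the modules appearing in Theorems~\ref{main:teo} and~\ref{cont:teo}. Homotopic maps of pairs induce equal maps, since the prism operator is a finite signed sum of continuous maps between spaces of simplices. The conclusions of both theorems are therefore invariant under homotopy equivalence of pairs.

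Every CW-pair is homotopy equivalent, as a pair, to a simplicial pair with the metric topology \cite[Theorem 2]{Milnor}. In this section $(X,W)$ is such a \emph{metric simplicial pair}. Thus $X\subseteq\ell^1(V)$ is a simplicial complex with vertex set $V$, endowed with the $\ell^1$-distance, and $W$ is a subcomplex. Each $S_n(X)$ is then metrizable, and $S_n(W)$ is closed in it.

\subsection{Subordinate simplices}
If $\sigma$ is a map into $X$, we denote its barycentric coordinates by $\sigma_v$, $v\in V$. Supports of functions are understood to be closed.

\begin{defn}
Let $\sigma,\tau$ be continuous maps from a compact space to $X$. We write $\tau\prec\sigma$ if only finitely many $\tau_v$ are non-zero, and $\supp\tau_v\subseteq\{\sigma_v>0\}$ for every $v\in V$. For $\tau\in S_n(X)$ we set $O_\tau=\{\sigma\in S_n(X)\,|\,\tau\prec\sigma\}$.
\end{defn}

\begin{lemma}\label{sub:lemma}
Let $\sigma,\tau\in S_n(X)$.
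\begin{enumerate}
\item If $\tau\prec\sigma$, then $(1-t)\sigma+t\tau$ takes values in $X$ for every $t\in[0,1]$. It takes values in $W$ if $\sigma$ does.
\item The set $O_\tau$ is open.
\item Every map $b\colon\partial\Delta_n\to X$ with $b\prec\sigma|_{\partial\Delta_n}$ extends to a simplex $\tau'\prec\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tau\prec\sigma$, then $\tau(z)$ lies in the smallest closed simplex of $X$ containing $\sigma(z)$, whence (1). The set $O_\tau$ is defined by the positivity of finitely many coordinates on compact sets, whence (2).

For (3), choose a finite set $V_0\subseteq V$ which contains every $v$ with $b_v\neq0$, and such that the open sets $U_v=\{\sigma_v>0\}$, $v\in V_0$, cover $\Delta_n$. Let $\{\psi_v\}_{v\in V_0}$ be a partition of unity with $\supp\psi_v\subseteq U_v$. By Tietze's Theorem and a cutoff, $b_v$ extends to a continuous function $g_v\geq0$ supported in $U_v$. Let $d$ be the distance from $\partial\Delta_n$ (with $d=1$ if $n=0$), and set
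$$\tau'_v=\frac{g_v+d\,\psi_v}{\sum_{w\in V_0}(g_w+d\,\psi_w)}\quad (v\in V_0),\qquad \tau'_v=0\quad(v\notin V_0).$$
The denominator equals $1$ on the boundary and is positive in the interior. Since $\supp\tau'_v\subseteq U_v$, the map $\tau'$ takes values in $X$ and has the required properties.
\end{proof}

\subsection{The approximation}
\begin{prop}\label{approx:prop}
For $n\in\N$ there exist maps $s^\omega\colon S_n(X)\to S_n(X)$, $\omega\in[0,1)$, and closed subsets $F_\tau$ of $S_n(X)$ with $F_\tau\subseteq O_\tau$, $\tau\in S_n(X)$, such that:
\begin{enumerate}
\item each $s^\omega$ commutes with the face maps;
\item the indexed family $\{F_\tau\}$ is locally finite, and $s^\omega(\sigma)=\tau$ implies $\sigma\in F_\tau$;
\item for every $\tau$, the set $\{(\omega,\sigma)\,|\,s^\omega(\sigma)=\tau\}$ is Borel in $[0,1)\times S_n(X)$;
\item given $\sigma$, for all but finitely many $\omega$ the map $s^\omega$ is constant on a neighbourhood of $\sigma$.
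\end{enumerate}
\end{prop}
\begin{proof}
Suppose the construction has been carried out in degrees less than $n$. For a map $b\colon\partial\Delta_n\to X$ with faces $b_0,\dots,b_n$, let
$$F_b=\{\sigma\in S_n(X)\,|\,\partial_i\sigma\in F_{b_i}\ \text{for every}\ i\}.$$
When $n=0$ the only $b$ is the empty map, and $F_b=S_0(X)$. The sets $F_b$ are closed and form a locally finite family. By (1) in lower degrees, the simplices $s^\omega(\partial_i\sigma)$ fit together into a map $b^\omega(\sigma)\colon\partial\Delta_n\to X$. By (2) we have $\sigma\in F_{b^\omega(\sigma)}$.

If $\sigma\in F_b$, then $b\prec\sigma|_{\partial\Delta_n}$. By Lemma~\ref{sub:lemma}, the metrizable space $F_b$ is therefore covered by the open sets $O_\tau$, where $\tau$ extends $b$. Choose a partition of unity $\{\varphi_\tau\}$ on $F_b$, indexed by these $\tau$, whose supports $F_\tau=\supp\varphi_\tau$ are locally finite and satisfy $F_\tau\subseteq O_\tau$. Every $\tau$ extends exactly one $b$, so this defines a locally finite family $\{F_\tau\}_{\tau\in S_n(X)}$ of closed subsets of $S_n(X)$.

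Fix a total order on $S_n(X)$. If $\tau$ extends $b$, let $a_\tau\colon F_b\to[0,1]$ be the sum of the $\varphi_{\tau'}$ over the extensions $\tau'<\tau$ of $b$. This is a continuous function. Given $\omega$ and $\sigma$, we define $s^\omega(\sigma)$ to be the unique extension $\tau$ of $b^\omega(\sigma)$ such that
\begin{equation}\label{quantile:eq}
a_\tau(\sigma)\leq\omega<a_\tau(\sigma)+\varphi_\tau(\sigma).
\end{equation}
Properties (1) and (2) hold by construction. The set in (3) is cut out by \eqref{quantile:eq} and by the conditions $s^\omega(\partial_i\sigma)=\partial_i\tau$, so it is Borel by induction.

To prove (4), fix $\sigma$. Discard the finitely many $\omega$ that are exceptional for a face of $\sigma$, and the finitely many numbers $a_\tau(\sigma)$ with $\sigma\in F_\tau$. For any other $\omega$, the map $b^\omega$ is constant near $\sigma$, and both inequalities in \eqref{quantile:eq} are strict for $\tau=s^\omega(\sigma)$. Hence they persist near $\sigma$.
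\end{proof}

By Lemma~\ref{sub:lemma}, the formula
\begin{equation}\label{homotopy:eq}
h^\omega(\sigma)(z,t)=(1-t)\,\sigma(z)+t\,s^\omega(\sigma)(z)
\end{equation}
defines homotopies $\Delta_n\times[0,1]\to X$ that are compatible with faces, and that lie in $W$ if $\sigma$ does. Let $p_0,\dots,p_n\colon\Delta_{n+1}\to\Delta_n\times[0,1]$ be the simplices of the usual triangulation of the prism. The operator $T^\omega(\sigma)=\sum_j(-1)^jh^\omega(\sigma)\circ p_j$ preserves $C_*(W)$ and satisfies
\begin{equation}\label{prism:eq}
\partial T^\omega+T^\omega\partial=s^\omega-\Id.
\end{equation}

\section{Relative measure homology}\label{measure:sec}
We will push measures forward along $s^\omega$. The same use is made of geodesic straightening, for locally convex pairs, in \cite[Section 2]{FP}, following \cite{LS}.

\subsection{Tame maps}
Let $X,Y$ be Hausdorff spaces. We call a map $g\colon S_n(X)\to S_m(Y)$ \emph{tame} if, for every compact $D\subseteq S_n(X)$, the restriction $g|_D$ is Borel and $g(D)$ lies in a compact set. If $\mu$ is determined on such a $D$, we then set $g_*\mu(B)=\mu(D\cap g^{-1}(B))$. This defines a linear norm non-increasing map $g_*\colon\calC_n(X)\to\calC_m(Y)$. Continuous maps and compositions of tame maps are tame, and $(g'\circ g)_*=g'_*\circ g_*$.

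\begin{lemma}\label{tame:lemma}
Suppose that to each singular simplex $\sigma$ of $X$ there is associated a homotopy $h(\sigma)$ from $\sigma$ to a simplex $g(\sigma)$, compatibly with faces. Suppose also that every compact set of simplices is a finite union of Borel sets $B$, on each of which $h$ agrees with a continuous map defined on $\overline B$. Then $g$ and the maps $P_j(\sigma)=h(\sigma)\circ p_j$ are tame, and $T=\sum_j(-1)^j(P_j)_*$ satisfies $\partial T+T\partial=g_*-\Id$ on $\calC_*(X)$.
\end{lemma}
\begin{proof}
Tameness holds because each $\overline B$ is compact. The usual proof of the prism formula consists of equalities among the maps $\partial_i\circ P_j$, $P_j\circ\partial_i$, $g$ and $\Id$. These equalities pass to push-forwards.
\end{proof}

\subsection{The case of CW-pairs}\label{cw:sub}
We may assume that $(X,W)$ is a metric simplicial pair. Fix any $\omega$, and write $s=s^\omega$. A compact set $D\subseteq S_n(X)$ meets only finitely many $F_\tau$, so it is a finite union of Borel sets $D\cap s^{-1}(\tau)$. On each of them, the homotopy \eqref{homotopy:eq} agrees with a continuous map defined on the closed set $F_\tau$. Thus Lemma~\ref{tame:lemma} applies. The maps $s$ and $P_j$ preserve the closed subspaces $S_*(W)$, so $s_*$ induces a chain map of $\calC_*(X,W)$ which is homotopic to the identity.

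For $\mu\in\calC_n(X)$, the sum
$$\theta_n(\mu)=\sum_{\tau}\mu\big(s^{-1}(\tau)\big)\,\tau$$
is finite, and $\iota_*\circ\theta_*=s_*$. Since $\iota_*$ is injective on $C_*(X)$, the map $\theta_*$ is a chain map. It takes $\calC_*(W)$ into $C_*(W)$. Moreover $\|\theta_n(\mu)\|_1\leq\|\mu\|_\mea$, because the sets $s^{-1}(\tau)$ are disjoint. Finally, $\theta_*\circ\iota_*=s$ is homotopic to the identity of $C_*(X,W)$ by \eqref{prism:eq}. So $\theta_*$ and $\iota_*$ induce mutually inverse norm non-increasing maps in homology. This proves the first statement of Theorem~\ref{main:teo}.

\subsection{Concluding the proof of Theorem~\ref{main:teo}}
Let now $X$ be Hausdorff and $W\subseteq X$ be arbitrary. Consider the subspaces
$$X'=(X\times\{0\})\cup(W\times[0,1]),\qquad W'=W\times\{1\}$$
of $X\times[0,1]$, and the projection $\pi\colon(X',W')\to(X,W)$. Both $X'\to X$ and $W'\to W$ are homotopy equivalences. By the Five Lemma, $\pi$ induces isomorphisms in singular homology and in measure homology.

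\begin{lemma}\label{cylinder:lemma}
The isomorphism $\pi_*\colon\calH_n(X',W')\to\calH_n(X,W)$ is isometric.
\end{lemma}
\begin{proof}
For every $k$ and every subcomplex $L\subseteq\Delta_k$ we choose a continuous map
$$(r_L,u_L)\colon\Delta_k\longrightarrow(\Delta_k\times\{0\})\cup(L\times[0,1]).$$
We require that it be $z\mapsto(z,1)$ if $L=\Delta_k$, and that its restriction to each face $F$ be the map chosen for $L\cap F\subseteq F$. This is possible by induction on $k$, since the target is contractible.

Take $\mu\in\calC_n(X)$ with $\partial\mu\in\calC_{n-1}(W)$. The union of the images of a compact set of simplices is compact. So $\partial\mu$ is determined on a compact subset of $S_{n-1}(W_0)$, for some compact $W_0\subseteq W$. For $\sigma\in S_k(X)$, let $L=L(\sigma)$ be the union of the faces that $\sigma$ maps into $W_0$, and set
$$\lambda(\sigma)(z)=\big(\sigma(r_L(z)),u_L(z)\big)\in X',\qquad h(\sigma)(z,t)=\sigma\big((1-t)z+t\,r_L(z)\big).$$
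Both assignments are compatible with faces, and $h(\sigma)$ is a homotopy from $\sigma$ to $\pi\circ\lambda(\sigma)$. Since $W_0$ is closed, the finitely many sets $\{\sigma\,|\,L(\sigma)=L\}$ are Borel. For fixed $L$, the two formulae depend continuously on $\sigma$ in the closed set $\{\sigma\,|\,\sigma(L)\subseteq W_0\}$. Hence $\lambda$ is tame, and Lemma~\ref{tame:lemma} gives
$$\pi_*\lambda_*\mu-\mu=\partial T\mu+T\partial\mu.$$
On $S_{n-1}(W_0)$ we have $\lambda(\sigma)=(\sigma,1)$, and $h(\sigma)$ is the constant homotopy. So $\partial\lambda_*\mu\in\calC_{n-1}(W')$ and $T\partial\mu\in\calC_n(W)$. Therefore $\lambda_*\mu$ represents $\pi_*^{-1}[\mu]$, and its norm is at most $\|\mu\|_\mea$.
\end{proof}

Suppose that $X$ and $W$ have the homotopy type of CW-complexes. A CW approximation of the pair $(X',W')$ is then a homotopy equivalence on each of the two spaces. Thanks to the collar $W\times[1/2,1]$, the inclusion $W'\hookrightarrow X'$ is a closed cofibration, so the approximation is a homotopy equivalence of pairs \cite[7.4.2]{Brown}. By Subsection~\ref{cw:sub}, $H_n(\iota_*)$ is an isometric isomorphism for $(X',W')$. Hence it is an isomorphism for $(X,W)$. If $\alpha=\pi_*\alpha'\in H_n(X,W)$, then Lemma~\ref{cylinder:lemma} yields
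$$\|\alpha\|_1\leq\|\alpha'\|_1=\|H_n(\iota_*)(\alpha')\|_\mh=\|H_n(\iota_*)(\alpha)\|_\mh\leq\|\alpha\|_1 .$$
Theorem~\ref{main:teo} follows.

\section{Relative continuous (bounded) cohomology}\label{cont:sec}
We now prove Theorem~\ref{cont:teo} by averaging over $\omega$. Again we may assume that $(X,W)$ is a metric simplicial pair. For $f\in C^*(X,W)$ we set
$$Af(\sigma)=\int_0^1f\big(s^\omega(\sigma)\big)\,d\omega,\qquad Bf(\sigma)=\int_0^1f\big(T^\omega(\sigma)\big)\,d\omega .$$
By Proposition~\ref{approx:prop}, for fixed $\sigma$ both integrands are Borel and take finitely many values, whatever $f$ is. The cochains $Af$ and $Bf$ vanish on the simplices of $W$. The map $A$ is a cochain map, and \eqref{prism:eq} gives
\begin{equation}\label{AB:eq}
\delta B+B\delta=A-\Id .
\end{equation}
If $f$ has degree $n$, then $\|Af\|_\infty\leq\|f\|_\infty$ and $\|Bf\|_\infty\leq n\|f\|_\infty$.

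\begin{lemma}
The cochain $Af$ is continuous for every $f$. If $f$ is continuous, then so is $Bf$.
\end{lemma}
\begin{proof}
Spaces of simplices are metrizable, so it suffices to consider a sequence $\sigma_k\to\sigma$. The compact set $D=\{\sigma\}\cup\{\sigma_k\,|\,k\in\N\}$ meets finitely many $F_\tau$. Hence $f(s^\omega(\sigma_k))$ is bounded independently of $k$ and $\omega$. For all but finitely many $\omega$, we have $s^\omega(\sigma_k)=s^\omega(\sigma)$ for large $k$. By dominated convergence, $Af(\sigma_k)\to Af(\sigma)$.

Suppose that $f$ is continuous. By \eqref{homotopy:eq}, there are continuous functions $f_\tau\colon F_\tau\to\R$ such that $f(T^\omega(\sigma'))=f_\tau(\sigma')$ whenever $s^\omega(\sigma')=\tau$. Each $f_\tau$ is bounded on the compact set $D\cap F_\tau$. So $f(T^\omega(\sigma_k))$ is uniformly bounded, and it tends to $f(T^\omega(\sigma))$ for all but finitely many $\omega$. Dominated convergence applies again.
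\end{proof}

Thus $A$ maps $C^*(X,W)$ into $C^*_c(X,W)$ and $C_b^*(X,W)$ into $C^*_{cb}(X,W)$, while $B$ preserves each of the four complexes. By \eqref{AB:eq}, $A$ provides norm non-increasing homotopy inverses to $\rho^*$ and $\rho_b^*$. This proves Theorem~\ref{cont:teo}.

\section{Relative bounded cohomology of spaces and groupoids}\label{mapping:sec}
In this section $(X,W)$ is a pair with amenable kernels. We eliminate the homotopy groups one at a time by means of invariant means, an idea that goes back to Gromov \cite{Gromov} and Ivanov \cite{Ivanov,Ivanov3}. We do not need compatible contracting homotopies for $X$ and $W$, whose existence is the difficulty discussed in \cite[Remark 4.5]{FP}. We only lift simplices of the nerve of $\Pi X$, and the part of such a simplex that has to be lifted to $W$ is too simple to carry obstructions.

\subsection{Bounded cohomology of groupoids}\label{nerve:sub}
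We compose morphisms from left to right. A $k$-simplex of the nerve of a groupoid $\calG$ is a family $u$ of morphisms $u_{ij}\colon x_i\to x_j$, $0\leq i,j\leq k$, with $u_{ij}u_{jl}=u_{il}$. Let $N_k(\calG)$ be the set of these simplices. For a subgroupoid $\calA$, the bounded functions on $N_*(\calG)$ that vanish on $N_*(\calA)$ form a complex $C^*_b(\calG,\calA)$. Its cohomology, with the seminorm induced by the supremum norm, is $H^*_b(\calG,\calA)$ (see \cite{Blank}). For a pair of groups this is the usual seminormed module considered in \cite{FP}. The map $q\colon S_k(X)\to N_k(\Pi X)$ sends a simplex to the classes of its edges.

A natural isomorphism of functors gives a simplicial homotopy of nerves, hence a chain homotopy that is bounded in each degree. So we may replace a groupoid by one vertex group for each component without changing its bounded cohomology. The same argument applies to $(\Pi X,\Pi_XW)$ when $X$ and $W$ are path connected: we join every point to a basepoint of $W$, using paths in $W$ for the points of $W$. The resulting maps in both directions are norm non-increasing. Hence the second statement of Theorem~\ref{mapping:teo} follows from the first.

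We use Gromov's Mapping Theorem in the following form (see \cite{Gromov,Ivanov}, and \cite{Ivanov2,FM} for arbitrary spaces). If $Y$ is path connected and $\pi_1(Y)\to Q$ is a surjection with amenable kernel, then the canonical maps $H_b^*(Q)\to H_b^*(\pi_1(Y))\to H_b^*(Y)$ are isomorphisms.

\begin{lemma}\label{iso:lemma}
The map $H^n(q^*)\colon H_b^n(\Pi X,\Pi_XW)\to H^n_b(X,W)$ is an isomorphism.
\end{lemma}
\begin{proof}
By the Five Lemma, it suffices to show that $C^*_b(\Pi Y)\to C^*_b(Y)$, for $Y=X,W$, and $C_b^*(\Pi_XW)\to C_b^*(\Pi W)$ induce isomorphisms. In the last case we first replace the groupoids by disjoint unions of vertex groups. In each case the mapping cone is an $\ell^\infty$-product of cones, indexed by path components, and these cones are exact by the Mapping Theorem. It remains to check that, in each degree, their cocycles of norm one have primitives whose norms are bounded independently of the component.

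Any exact complex of Banach spaces admits such a bound by the Open Mapping Theorem, and the bound passes to retracts under norm non-increasing chain maps. In the first case, all the cones are such retracts of the exact cone associated to the product of the path components of $Y$. In the last case we use instead the restricted direct product of the surjections between vertex groups, whose kernel is again amenable.
\end{proof}

\subsection{Lifting simplices of the nerve}\label{lift:sub}
For $Y\in\{X,W\}$ and $m\geq0$, we choose one representative in each class of singular $m$-simplices of $Y$ modulo homotopy in $Y$ relative to $\partial\Delta_m$. We call these representatives \emph{$Y$-preferred}. Faces of $\Delta_k$ are identified with standard simplices by the order-preserving affine maps.

Let $u\in N_k(\Pi X)$ have vertices $x_0,\dots,x_k$. Let $L=L(u)$ be the union of the faces $F\subseteq\Delta_k$ such that $u|_F$ belongs to the nerve of $\Pi_XW$. The condition $u_{ij}\in\Pi_XW$ defines an equivalence relation on $\{i\,|\,x_i\in W\}$. Therefore
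\begin{equation}\label{L:eq}
L\ \text{is a (possibly empty) disjoint union of faces of}\ \Delta_k .
\end{equation}
We set $Y_F=W$ if $F\subseteq L$, and $Y_F=X$ otherwise. We also write $x_F=x_i$, where $i$ is the first vertex of $F$.

Let $E^0(u)$ consist of the single map sending the $i$-th vertex of $\Delta_k$ to $x_i$. For $m\geq1$, let $E^m(u)$ be the set of maps $y$ from the $m$-skeleton of $\Delta_k$ to $X$ such that:
\begin{itemize}
\item[(a)] the vertices of $y$ are the $x_i$, and its edges represent the classes $u_{ij}$;
\item[(b)] $y|_F$ is a $Y_F$-preferred simplex whenever $1\leq\dim F\leq m$;
\item[(c)] $y|_{\partial F}$ is null-homotopic in $Y_F$ whenever $\dim F=m+1$.
\end{itemize}
Restriction gives maps $E^m(u)\to E^{m-1}(u)$ and $\partial_i\colon E^m(u)\to E^m(\partial_iu)$. For $m\geq k$ we have $E^m(u)=E^k(u)\subseteq q^{-1}(u)$, and this set lies in $S_k(W)$ if $u\in N_k(\Pi_XW)$.

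Finally, consider the groups
$$G_1(u)=\prod_{\dim F=0}\ker\big(\pi_1(Y_F,x_F)\to\pi_1(X,x_F)\big),$$
$$G_m(u)=\prod_{\dim F=m-1}\pi_m(Y_F,x_F)\qquad(m\geq2).$$
All their factors are amenable, and there are coordinate projections $G_m(u)\to G_m(\partial_iu)$.

\begin{lemma}\label{orbit:lemma}
For $m\geq1$ the map $E^m(u)\to E^{m-1}(u)$ is surjective, and its fibres are the orbits of a left action of $G_m(u)$. The maps $\partial_i\colon E^m(u)\to E^m(\partial_iu)$ are equivariant with respect to the coordinate projections.
\end{lemma}
\begin{proof}
An element of $E^1(u)$ amounts to the choice, for each component $F$ of $L$, of a lift $(v_{ij})$ of $u|_F$ to the nerve of $\Pi W$. If $a$ is the first vertex of $F$, such a lift is determined by arbitrary lifts $v_{aj}$ of the morphisms $u_{aj}$, $j\neq a$. So $E^1(u)\neq\emptyset$. An element $(c_i)\in G_1(u)$ acts by $v_{ij}\mapsto c_iv_{ij}c_j^{-1}$. The choice $c_j=(v'_{aj})^{-1}v_{aj}$ takes $v$ to any other lift $v'$, so the action is transitive.

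Let $m\geq2$, and fix $x\in E^{m-1}(u)$. Set $D^j=\prod_{\dim F=j}\pi_m(Y_F,x_F)$, and define $\delta\colon D^j\to D^{j+1}$ by $\delta c(F)=\sum_i(-1)^ic(\partial_iF)$. Here each term is moved to $\pi_m(Y_F,x_F)$ by the inclusion $Y_{\partial_iF}\subseteq Y_F$ and, for $i=0$, by transport along the image under $x$ of the first edge of $F$. The boundary of each $2$-face $F$ is null-homotopic in $Y_F$. So transport along edges identifies consistently the groups $\pi_m(X,x_i)$ over $\Delta_k$, and the groups $\pi_m(W,x_i)$ over each component of $L$. Thus $D^*$ is a complex, and there is an exact sequence
$$0\to C^*(\Delta_k,L;\pi_m(X))\to D^*\to C^*(L;\pi_m(W))\to0 ,$$
whose outer terms are simplicial cochain complexes with coefficients that are constant on each component. By \eqref{L:eq} they have no cohomology in degrees $j\geq2$. Hence
\begin{equation}\label{acyclic:eq}
H^m(D^*)=H^{m+1}(D^*)=0 .
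\end{equation}

Let $Z$ be the set of extensions of $x$ to the $m$-skeleton that satisfy (b). It is non-empty by condition (c) for $x$. For an $m$-face $F$, the group $\pi_m(Y_F,x_F)$ acts freely and transitively on the homotopy classes of fillings of $x|_{\partial F}$ in $Y_F$, hence on the preferred fillings. So $D^m$ acts freely and transitively on $Z$; we denote this action by $y\mapsto y+c$.

For $y\in Z$, define $o(y)\in D^{m+1}$ by $o(y)(F)=[y|_{\partial F}]$. The basic identities of obstruction theory give
$$\delta\, o(y)=0,\qquad o(y+c)=o(y)+\delta c .$$
Indeed, on a given face $F$ each of them is the classical identity for maps of the $m$-skeleton of $F$ into the single space $Y_F$. The fibre over $x$ is $\{y\in Z\,|\,o(y)=0\}$. By \eqref{acyclic:eq} it is non-empty, and it is an orbit of $\ker(\delta|_{D^m})=\delta D^{m-1}$. We let $c\in G_m(u)=D^{m-1}$ act on this fibre by $y\mapsto y+\delta c$.

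For every $m\geq 1$, the effect of the action on a face only involves data attached to that face and to its subfaces. This gives the equivariance.
\end{proof}

\subsection{Proof of Theorem~\ref{mapping:teo}}
Choose once and for all a right-invariant mean on each of the groups $\pi_m(Y,x)$, $m\geq2$, and $\ker(\pi_1(Y,x)\to\pi_1(X,x))$, where $Y\in\{X,W\}$ and $x\in Y$. We define a mean $\mathfrak m_u$ on $G_m(u)$ by applying the chosen means one variable at a time, following the lexicographic order of the faces. This mean is right-invariant. Face inclusions preserve the lexicographic order, and averaging over a variable on which a function does not depend has no effect. Hence the projection $G_m(u)\to G_m(\partial_iu)$ takes $\mathfrak m_u$ to $\mathfrak m_{\partial_iu}$.

Define $A_m\colon\ell^\infty(E^m(u))\to\ell^\infty(E^{m-1}(u))$ by
$$A_mf(x)=\mathfrak m_u\big(c\mapsto f(c\cdot y)\big),$$
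where $y$ is any point in the fibre over $x$. By Lemma~\ref{orbit:lemma} and right invariance, this is well defined. The operator $A_m$ has norm one, preserves constants, and is the identity for $m>k$. By equivariance, $A_m(f\circ\partial_i)=(A_mf)\circ\partial_i$ for every $f\in\ell^\infty(E^m(\partial_iu))$.

For $f\in C^k_b(X)$ and $u\in N_k(\Pi X)$ we now set
$$\Phi f(u)=A_1\circ\dots\circ A_k\big(f|_{E^k(u)}\big)\in\ell^\infty(E^0(u))=\R .$$
The properties just listed show that $\Phi\colon C^*_b(X)\to C^*_b(\Pi X)$ is a norm non-increasing cochain map. Since $E^k(u)\subseteq q^{-1}(u)$, we have $\Phi\circ q^*=\Id$. Since $E^k(u)\subseteq S_k(W)$ for $u\in N_k(\Pi_XW)$, the map $\Phi$ takes $C_b^*(X,W)$ into $C^*_b(\Pi X,\Pi_XW)$. So the norm non-increasing isomorphism of Lemma~\ref{iso:lemma} has a norm non-increasing inverse, as required.

\section{Duality and measurable cocycles}\label{wild:sec}
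\subsection{A criterion}
A function on a topological space is \emph{universally measurable} if it is measurable for the completion of every finite Borel measure. The next lemma is a variant of the duality arguments of \cite{Loh} and \cite[Section 5]{FP}.

\begin{lemma}\label{criterion:lemma}
Let $X$ be Hausdorff, and let $z\in C_n(X)$ satisfy $\partial z\in C_{n-1}(W)$. Consider cocycles $f\in C^n_b(X,W)$ with $\|f\|_\infty<1$, and compact pairs $(X_0,W_0)\subseteq(X,W)$ with $z\in C_n(X_0)$ and $\partial z\in C_{n-1}(W_0)$. Suppose that for all such data there is a universally measurable cocycle $g\in C^n_b(X_0,W_0)$ with $\|g\|_\infty\leq1$ and $g(z)=f(z)$. Then $\|[\iota_*z]\|_\mh=\|[z]\|_1$.
\end{lemma}
\begin{proof}
Any representative of $[\iota_*z]$ has the form $\mu=\iota_*z+\partial\nu+\mu'$, with $\mu'\in\calC_n(W)$. Choose $(X_0,W_0)$ so large that $\nu\in\calC_{n+1}(X_0)$ and $\mu'\in\calC_n(W_0)$. Then
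$$f(z)=g(z)=\int g\,d\mu-\int\delta g\,d\nu-\int g\,d\mu'=\int g\,d\mu\leq\|\mu\|_\mea .$$
By the Hahn--Banach Theorem, $\|[z]\|_1$ is the supremum of the numbers $f(z)$ (see \cite[Proposition 5.1]{FP}). So $\|[z]\|_1\leq\|[\iota_*z]\|_\mh$, and the opposite inequality always holds.
\end{proof}

We recall some facts about Polish spaces (see \cite{Kechris}, in particular Theorems 18.1 and 21.10). Analytic sets are universally measurable, and compositions of universally measurable maps are universally measurable. By the Jankov--von Neumann Theorem, a continuous map from a Borel subset of a Polish space to a Polish space has a universally measurable section over its image. If $W\subseteq X$ are both Polish, then so are $S_k(W)$ and $S_k(X)$, and the first is Borel in the second.

\subsection{Proof of Theorem~\ref{wild:teo}}
We fix $z$, $f$ and $(X_0,W_0)$ as in Lemma~\ref{criterion:lemma}, and construct $g$.

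In cases (1) and (2), Theorem~\ref{mapping:teo} provides a cocycle $f'\in C^n_b(\Pi X,\Pi_XW)$ with $\|f'\|_\infty\leq1$ and $f'(q(z))=f(z)$. Suppose we are given paths $\gamma_x$ in $X$ starting at the points $x\in X_0$, such that $\gamma_x$ lies in $W$ for $x\in W_0$. Define $r\colon S_k(X_0)\to N_k(\Pi X)$ by assigning to each edge $e$ the class
$$r(e)=\big[\gamma_{e(0)}^{-1}*e*\gamma_{e(1)}\big].$$
The paths $\gamma_x$ give a simplicial homotopy between $q$ and $r$ which keeps $S_*(W_0)$ in the nerve of $\Pi_XW$. Hence $g=f'\circ r$ is a cocycle in $C^n_b(X_0,W_0)$, with $\|g\|_\infty\leq1$ and $g(z)=f(z)$. It remains to choose the paths so that $g$ is measurable.

\smallskip\noindent\emph{Case (1).}
Call an open set $U\subseteq X$ \emph{small} if it is path connected and its loops are null-homotopic in $X$. Small sets cover $X$, and the path components of $U\cap W$ are open in $W$. By compactness, we can partition $X_0$ into finitely many Borel sets $B_l\subseteq Y_l$, each of one of two kinds. Either $B_l\cap W_0=\emptyset$ and $Y_l$ is a small set $U_l$, or $B_l\subseteq W_0$ and $Y_l$ is a path component of $U_l\cap W$ for a small set $U_l$. For $x\in B_l$, let $\gamma_x$ be a path in $Y_l$ ending at a fixed point of $Y_l$.

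Let $e$ be a path from $B_l$ to $B_{l'}$. Cover it by a chain of small sets beginning with $U_l$ and ending with $U_{l'}$. As in the construction of the universal covering, for every path $e'$ close enough to $e$ we get $e\simeq a*e'*b$, with $a$ in $U_l$ and $b$ in $U_{l'}$. If $e'$ also goes from $B_l$ to $B_{l'}$, smallness allows us to take $a$ in $Y_l$ and $b$ in $Y_{l'}$, and it follows that $r(e')=r(e)$. So $g$ is locally constant on each of the finitely many Borel sets obtained by prescribing which $B_l$ contains each vertex. Thus $g$ is Borel.

\smallskip\noindent\emph{Case (2).}
For $Y\in\{X,W\}$, the paths in $Y$ that end at one of the countably many $Y$-preferred points form a Borel set. Evaluation at $0$ maps this set onto $Y$, so it has a universally measurable section. We define $\gamma_x$ by using the section for $W$ if $x\in W$, and the one for $X$ otherwise. The paths of $X$ joining preferred points fall into countably many homotopy classes relative to endpoints. Each class is analytic, being a continuous image of a closed set of homotopies. So $r$ takes countably many values and has universally measurable fibres. Hence $g$ is universally measurable.

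\smallskip\noindent\emph{Case (3).}
Here we use the preferred simplices of Subsection~\ref{lift:sub}, whose definition makes sense for any pair. Let $R_k$ be the set of $X$-preferred or $W$-preferred $k$-simplices whose faces, if $k>0$, belong to $R_{k-1}$. By hypothesis, $R_k$ is countable for $k\leq n$. By induction on $k\leq n$, we construct homotopies $h(\sigma)$ from each $\sigma\in S_k(X)$ to a simplex $s(\sigma)\in R_k$. They will be compatible with faces and universally measurable in $\sigma$, and will lie in $W$ if $\sigma$ does.

Set $Y=W$ if $\sigma\in S_k(W)$, and $Y=X$ otherwise. Together, $\sigma$ and the $h(\partial_i\sigma)$ give a map
$$J=(\Delta_k\times\{0\})\cup(\partial\Delta_k\times[0,1])\longrightarrow Y ,$$
which depends on $\sigma$ in a universally measurable way. It extends to the prism, and by the homotopy extension property the top face can be taken to be $Y$-preferred, hence in $R_k$. The maps $\Delta_k\times[0,1]\to Y$ with top face in $R_k$ form a Borel set. A universally measurable section of their restriction to $J$ now defines $h(\sigma)$.

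Let $T$ be the associated prism operator, defined in degrees at most $n$, and set $g=f\circ s$. Then $g$ is universally measurable, vanishes on $S_n(W)$, and has norm at most one. Since $f$ is a cocycle, $g-f=\delta(f\circ T)$ with $f\circ T\in C^{n-1}(X,W)$. So $g$ is a cocycle and $g(z)=f(z)$. This completes the proof of Theorem~\ref{wild:teo}.

\section{An explicit example}\label{example:sec}
We finally prove Theorem~\ref{example:teo}. The group $\Gamma=\pi_1(M)$ is finitely generated and linear, hence residually finite. So it embeds in its profinite completion $G$, which is a compact, metrizable and totally disconnected group. Let $\Gamma$ act on $\widetilde M\times G$ by $\gamma(x,g)=(\gamma x,\gamma g)$, and consider the solenoid
$$p\colon \Sigma=(\widetilde M\times G)/\Gamma\longrightarrow M .$$
Let $X$ be the mapping cone of $p$, let $j\colon M\hookrightarrow X$ be the inclusion, and set $\alpha=j_*[M]$.

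The space $X$ is compact, metrizable and path connected. It is covered by contractible open sets, namely the open cone $X\setminus M$ and the open mapping cylinders over small balls of $M$. In particular it is semilocally simply connected. The two lemmas below conclude the proof.

\begin{lemma}
We have $\|\alpha\|_1=\|M\|$.
\end{lemma}
\begin{proof}
Define $p^\delta\colon\Sigma^\delta\to M$ and $X^\delta$ in the same way, using the discrete topology on $G$. As $\Gamma$ acts freely on $G$, the space $\Sigma^\delta$ is a disjoint union of copies of the contractible space $\widetilde M$. So $p^\delta$ is null-homotopic, and $X^\delta$ retracts onto $M$. The image of $[M]$ in $H_n(X^\delta)$ therefore has seminorm $\|M\|$.

Every singular simplex of $\Sigma$ lifts to $\widetilde M\times G$, where its second coordinate is constant. So $\Sigma^\delta\to\Sigma$ is bijective on singular simplices, and is a weak homotopy equivalence. Cover each mapping cone by the complement of $M$ and the complement of the cone point. The map $X^\delta\to X$ is a weak equivalence on these open sets and on their intersection, hence it is a weak equivalence \cite[Corollary 4K.2]{Hatcher}. It thus induces a homotopy equivalence of singular simplicial sets, and so an isometry in homology.
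\end{proof}

\begin{lemma}
We have $H_n(\iota_*)(\alpha)=0$.
\end{lemma}
\begin{proof}
We use a measure-chain version of the foliation cycle of Ruelle and Sullivan \cite{RS}. For $\sigma\in S_k(M)$, choose a lift $\widetilde\sigma$ to $\widetilde M$. Let $t(\sigma)\in\calC_k(\Sigma)$ be the push-forward of the Haar probability measure under the continuous map
$$G\longrightarrow S_k(\Sigma),\qquad g\longmapsto\big(z\mapsto[\widetilde\sigma(z),g]\big).$$
By left invariance of the Haar measure, $t(\sigma)$ does not depend on the lift. So $t\colon C_*(M)\to\calC_*(\Sigma)$ is a chain map, and $p_*\circ t=\iota_*$. If $c$ is a fundamental cycle of $M$, we get
$$H_n(\iota_*)(\alpha)=(j\circ p)_*[t(c)].$$
The map $j\circ p$ is null-homotopic and $n>0$, so this class is zero.
\end{proof}

\end{document}
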